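\documentclass[leqno,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{condition}[thm]{Assumption}
\def\P{{\bf P}}\def\E{{\bf E}}\def\Q{{\bf Q}}
\def\p{{\mathbb P}}\def\e{{\mathbb E}}\def\T{{\mathbb T}}
\def\M{{\mathcal M}}\def\B{{\mathcal B}}\def\L{{\mathcal L}}
\def\D{{\mathcal D}}\def\en{{\mathcal E}}\def\pa{\overleftarrow}
\def\eps{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\allowdisplaybreaks

\title{\bf Maximal edge and vertex local times of randomly biased random walks on a Galton--Watson tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest edge or vertex local time of a diffusive or sub-diffusive randomly biased walk on a Galton--Watson tree. Its annealed tail over one excursion is shown to be equivalent to the root of an explicit equation in the environment. For edges this holds whenever the potential can decrease, under a moment of order $1+\eps$, with no non-lattice, Cram\'er or regular variation hypothesis. The quenched tail is almost surely equivalent to the annealed one times the limit of the additive martingale. We also find the tail when the potential increases, and the quenched limit law of the largest local time at a deterministic time.

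\medskip
\noindent\textit{Keywords: Randomly biased random walk, Branching random walk, Local time, Quenched limit theorem}
\end{abstract}

\section{Introduction: Models and results}

\subsection{The environment and the walk}

Let $\en=(\T,(V(u))_{u\in\T})$ be a real branching random walk, of law $\P$, in which every individual has finitely many children. Its root $\rho$ is at $V(\rho)=0$. We write $|u|$ for the generation of $u$, $\pa u$ for its parent, and $v\le u$ if $v$ is $u$ or an ancestor of $u$. Set
\[
\psi(t):=\E\sum_{|u|=1}e^{-tV(u)},\qquad W_n:=\sum_{|u|=n}e^{-V(u)}.
\]
The following is assumed in the whole paper.

\begin{condition}\label{A1}
$\psi(1)=1$, and there is $p\in(1,2]$ with $\psi(p)<1$ and $\E[W_1^p]<\infty$.
\end{condition}

The martingale $W_n$ then has a limit $W$ of mean one, and $\E|W-W_n|^p\le C\psi(p)^n$. Let $\kappa:=\sup\{t>1:\psi(t)<1\}$. It is finite if and only if the first generation has a negative position with positive probability. We do not require $\psi(\kappa)=1$.

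Attach a parent $\pa\rho$ to the root, and give the edge $(\pa u,u)$ the conductance $e^{-V(u)}$. The randomly biased walk $(X_n)$ chooses each step proportionally to the conductances. It is recurrent \cite{LP}. Its quenched law is $\p^\en$ and its annealed law is $\p$. We take $X_0=\pa\rho$ and call $\tau_n$ the $n$-th return time to $\pa\rho$, with $\tau_0=0$. These times cut the path into excursions.

We treat edges ($\iota=0$) and vertices ($\iota=1$) together. For $u\in\T$, let
\[
\ell_n(u):=\sum_{k=1}^n\ind{X_{k-1}=\pa u,\,X_k=u}\ \text{ if }\iota=0,\qquad
\ell_n(u):=\sum_{k=1}^n\ind{X_k=u}\ \text{ if }\iota=1,
\]
and $\ell^\star_n:=\max_u\ell_n(u)$. We want to estimate
\[
q(x):=\p(\ell^\star_{\tau_1}>x),\qquad q^\en(x):=\p^\en(\ell^\star_{\tau_1}>x).
\]
The quenched mean of $\ell_{\tau_1}(u)$, and its maximum, are
\[
\pi(u):=e^{-V(u)}+\iota\sum_{v:\pa v=u}e^{-V(v)},\qquad \M:=\sup_{u\in\T}\pi(u).
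\]

\begin{condition}\label{A2}
$\log\P(\M>x)\sim-\alpha\log x$ as $x\to\infty$, for some $\alpha<\infty$.
\end{condition}

For edges, this is automatic when $\kappa<\infty$, with $\alpha=\kappa$. The same is true for vertices if, in addition, $W_1$ has moments of all orders below $\kappa$ (Lemma \ref{lower}).

Chen, de Raph\'elis and Hu \cite{CdRH} found the order of $q(x)$ for a non-lattice environment with $\psi(\kappa)=1$ and $\E[W_1^{\kappa+\delta}]<\infty$. It is $x^{-1}$, $x^{-1}(\log x)^{-1/2}$ or $x^{-\kappa/2}$ according as $\kappa<2$, $\kappa=2$ or $\kappa>2$. The exponent $-1$ also appears in Bertoin's work \cite{Ber} on maximal offspring. Under the same hypotheses and $\psi(1-\delta)<\infty$, Chen and de Raph\'elis \cite[Theorems 1.6 and 1.7]{CdR} obtained equivalents for edges, and the annealed limit law of $\ell^\star_{\tau_n}/n$. For $\kappa=\infty$ they proved that $\ell^\star_{\tau_1}$ has all moments. Their proof goes through the joint tail of $(W,\M)$, studied further in \cite{CdRM}, and a theorem of Chen and Ma \cite{CM}. They conjecture the same results for vertices, and raise the questions of the quenched law and of deterministic times. For $\tau_n$ and the local time at the root, see Hu \cite{Hu} and Kagan \cite{Ka}.

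\subsection{Main results}

Let $(S_k)$ be the random walk with $\E f(S_1)=\E\sum_{|u|=1}e^{-V(u)}f(V(u))$, and let
\[
H:=\sum_{k\ge1}e^{-S_k}.
\]
Since $\E e^{-(t-1)S_1}=\psi(t)$, we have $\E H^{t-1}<\infty$ whenever $t>1$ and $\psi(t)<1$. Let $\mathbf e$ be an independent standard exponential variable. For $\theta\ge0$ define
\begin{equation}\label{Psi}
\phi_{\theta,x}(y):=1-\E\big[e^{-\theta yW};\,y\M\le x\big],\qquad
\Psi_x(\theta):=\E\Big[\frac{\phi_{\theta,x}(H\mathbf e)}{H}-\frac{\phi_{\theta,x}((1+H)\mathbf e)}{1+H}\Big].
\end{equation}
Except for Theorem \ref{light}, all statements hold for both edges and vertices.

\begin{thm}\label{ann}
Under Assumptions \ref{A1} and \ref{A2}, for large $x$ the function $\Psi_x$ has a unique positive zero $\theta(x)$, and there is $\gamma>0$ such that
\[
q(x)=\theta(x)\,\big(1+O(x^{-\gamma})\big).
\]
\end{thm}

\begin{thm}\label{que}
Under Assumption \ref{A1} alone, $q^\en(x)/q(x)\to W$ almost surely and in $L^1(\P)$. Moreover, for $\P$-almost every environment and every positive $t\ne\M$,
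\[
\p^\en(\ell^\star_{\tau_n}\le tn)-\ind{\M<t}\,e^{-W\,nq(tn)}\longrightarrow0 .
\]
\end{thm}

The equation $\Psi_x=0$ can be solved asymptotically when the tails are regular. Put
\[
K_s:=\Gamma(s+1)\,\E\big[(1+H)^{s-1}-H^{s-1}\big]\in(0,\infty),\qquad 1<s<\kappa+1,
\]
and consider the following cases.
\begin{itemize}
\item[(S)] $\P(W>x)$ is regularly varying with index $-\alpha\in(-2,-1)$, and $\P((W,\M)/x\in\cdot)/\P(W>x)$ converges, weakly away from the origin, to a measure $\Lambda(dw,dm)$ with $\Lambda(m>1)>0$. We then set $b(x):=1/(K_\alpha\P(W>x))$ and
\[
G(z):=\int\big(e^{-zw}\ind{m\le1}-1+zw\big)\,d\Lambda,\qquad G_+(z):=\int_{m>1}e^{-zw/m}\,d\Lambda .
\]
\item[(G)] $U(x):=\E[W^2;W\le x]$ is slowly varying, for instance bounded. We then set $b(x):=x^2/U(x)$, $G(z):=z^2$ and $G_+:=0$.
\item[(K)] The environment is non-lattice, $\kappa<\infty$, $\psi(\kappa)=1$, $\E[W_1^\kappa]<\infty$ and $\E\sum_{|u|=1}V(u)^-e^{-\kappa V(u)}<\infty$.
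\end{itemize}
The function $G$ is continuous and increases strictly to infinity. For $\lambda\ge0$, let $z_\lambda\ge 0$ be the solution of $G(z_\lambda)=\lambda$. Condition (K) is weaker than the hypotheses of \cite{CdR} for finite $\kappa$. It implies
\begin{equation}\label{kesten}
\P(W>x)\sim C_0x^{-\kappa},\qquad \P(\M>x)\sim c_\M x^{-\kappa},\qquad C_0,c_\M\in(0,\infty),
\end{equation}
by \cite[Theorem 2.2]{Liu} and \cite[Theorem 3.4]{JO}, the latter applied with $Q=\pi(\rho)$.

\begin{cor}\label{reg}
\begin{enumerate}
\item Under {\rm(S)}, $q(x)\sim z_0/x$.
\item Under {\rm(G)}, if $\P(\M>x)$ is regularly varying with index $-\alpha$, then $q(x)^2U(1/q(x))\sim K_\alpha\P(\M>x)$.
\item Condition {\rm(K)} implies {\rm(S)} if $\kappa<2$, and {\rm(G)} if $\kappa\ge2$. Hence, under {\rm(K)},
\[
q(x)\sim
\begin{cases}
z_0\,x^{-1}&\text{if }\kappa<2,\\
(c_\M/C_0)^{1/2}\,x^{-1}(\log x)^{-1/2}&\text{if }\kappa=2,\\
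(K_\kappa c_\M/\E[W^2])^{1/2}\,x^{-\kappa/2}&\text{if }\kappa>2.
\end{cases}
\]
\end{enumerate}
\end{cor}

For finite $\kappa$, part 3 and Theorem \ref{que} prove the conjecture on vertices in \cite[Remark 1.9]{CdR}. The next result replaces the moment bound of \cite{CdR} for $\kappa=\infty$.

\begin{thm}\label{light}
Let $\iota=0$, $\kappa=\infty$ and $\E[W_1^2]<\infty$. Put $\bar a(x):=\E[H^x/(1+H)^{x+1}]$. As $x\to\infty$ through the integers, $\log q(x)\sim\frac12\log\bar a(x)$. Moreover
\begin{equation}\label{sharp}
q(x)\sim\big(\bar a(x)/\E[W^2]\big)^{1/2}
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $V$ is bounded below by a positive constant on the first generation;
\item[(b)] $V>0$ on the first generation, and $W_1$ has moments of all orders.
\end{enumerate}
\end{thm}

For example, for the critically biased walk on a Galton--Watson tree whose offspring number $\mathsf N$ has mean $m>1$ and finite variance, $q(x)\sim(m-1)\,\E[\mathsf N(\mathsf N-1)]^{-1/2}\,m^{-x/2}$.

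\begin{thm}\label{fixed}
Assume {\rm(S)}, or assume {\rm(G)} and read $\alpha=2$. For $\P$-almost every environment with $W>0$, the following hold.
\begin{enumerate}
\item For $\lambda>0$ and positive $s\ne1/\M$, as $x\to\infty$ with $n=\lfloor sx\rfloor$,
\[
\e^\en\big[e^{-\lambda\tau_n/(2b(x))};\ \ell^\star_{\tau_n}\le x\big]\longrightarrow e^{-sz_\lambda W}\ind{s\M<1}.
\]
\item If $b(x_n)\sim n$, then under $\p^\en$ the variable $\ell^\star_n/x_n$ converges in law to $(2\mathcal T)^{-1/\alpha}$, where $\mathcal T\in(0,\infty)$ satisfies
\[
\e^\en\big[1-e^{-\lambda\mathcal T}\big]=\frac{\lambda}{\lambda+G_+(z_\lambda)}\,\big(1-e^{-z_\lambda W/\M}\big),\qquad\lambda>0 .
\]
\end{enumerate}
\end{thm}

Under (G) the limit is $|\mathcal N|\M/W$, with $\mathcal N$ standard normal, in agreement with \cite{CdRH,Hu}. The new phenomenon is in case (S), where the maximum can be attained far from the root, during an unfinished excursion.

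\begin{rem}
We do not determine the annealed tail for vertices when Assumption \ref{A2} fails, nor for edges when $\kappa=\infty$ and $\E[W_1^2]=\infty$. Outside cases (a) and (b), Theorem \ref{light} gives only its logarithm.
\end{rem}

As in \cite{AdR,dR,CdRH,CdR}, we cut the tree at the edges crossed only once. The main new step is to integrate the one-generation recursion against the invariant measure found by A\"id\'ekon and de Raph\'elis \cite[Section 6.1]{AdR}. This gives an exact identity, in the spirit of Goldie's implicit renewal theory \cite{Go}. The identity is stable enough for the walk to be replaced by the functions $\phi_{\theta,x}$, which come from Biggins' solutions \cite{Bi} of the branching Lindley equation.

Section \ref{main} proves Theorems \ref{ann} and \ref{que}, using a comparison established in Section \ref{inv}. Corollary \ref{reg}, Theorem \ref{fixed} and Theorem \ref{light} are proved in Sections \ref{env}, \ref{time} and \ref{infty}. Section \ref{tech} contains three postponed lemmas.

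The positive constants $c,C$ may change from line to line. For $|v|=1$ we put $A_v:=e^{-V(v)}$, and unspecified sums and products over $v$ run over the first generation. A superscript $(u)$ refers to the subtree rooted at $u$. We often use the von Bahr--Esseen inequality $\E|\sum D_i|^p\le C\sum\E|D_i|^p$ for martingale differences. Facts on regular variation are from \cite{BGT}.

\section{Maximal local time: proofs of Theorems \ref{ann} and \ref{que}}\label{main}

Write $\p_j$ for the annealed law of the walk stopped at $\tau_j$. Under it, let $\ell(u):=\ell_{\tau_j}(u)$, let the \emph{type} $\beta(u)$ be the number of steps from $\pa u$ to $u$, and let $Z_n:=\sum_{|u|=n}\beta(u)$. We use two standard facts.

First, $\beta$ is a multi-type Galton--Watson tree \cite[Lemma 3.1]{AdR}. Given the path outside disjoint subtrees, the excursions into these subtrees are independent, with law $\p_{\beta(u)}$ in the subtree of $u$. The offspring law is a mixture of negative multinomial laws, which we realise as follows. Under $\p_j$, take a Gamma$(j)$ variable $Y$ independent of $(A_v)$. Given $Y$ and $(A_v)$, the $\beta(v)$ are independent Poisson variables of means $YA_v$. In particular $(Z_n)$ is a martingale.

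Second, let $R(u):=\sum_{v\le u}e^{V(v)}$ be the resistance between $\pa\rho$ and $u$. Under $\p^\en$, an excursion reaches $u$ with probability $1/R(u)$. Its local time at $u$ is then geometric on $\{1,2,\dots\}$, with mean $\pi(u)R(u)$.

Define
\begin{gather*}
\B:=\{u:\beta(v)\ge2\text{ for all }\rho<v\le u\},\qquad \L:=\{u\ne\rho:\beta(u)=1,\ \pa u\in\B\},\\
L:=\#\L,\qquad M:=\max_{u\in\B}\ell(u).
\end{gather*}
Note that $\rho\in\B$. Call $t>1$ \emph{admissible} if $\psi(t)<1$ and $\E[\pi(\rho)^t]<\infty$. For instance $p$ is admissible. For such $t$ we have $\E\M^t\le\E\sum_u\pi(u)^t<\infty$. The next two lemmas are proved in Section \ref{tech}. The first is a quantitative form of \cite[Proposition 2.2]{CdR}.

\begin{lem}\label{mom}
Let $t$ be admissible. For $j\ge1$ and $n\ge0$,
\begin{gather}
\e_1\sum_{|u|=n}\ell(u)^t\le C,\qquad \e_j\sum_{u\in\B,\,|u|=n}\ell(u)^t\le Cj^te^{-cn},\qquad \e_1Z_n^p\le C(n+1),\label{m1}\\
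\e_jL=j,\qquad \e_j|L-jW|^p\le Cj\log(2j),\qquad \e_j|M-j\M|^t\le Cj^{1\vee\frac t2}\log(2j).\label{m2}
\end{gather}
\end{lem}

\begin{lem}\label{lower}
If $\kappa<\infty$ and every $t\in(1,\kappa)$ is admissible, then Assumption \ref{A2} holds with $\alpha=\kappa$. Under Assumption \ref{A2}, we have $p\le\alpha\le\kappa$, every $t\in(1,\alpha)$ is admissible, and $\p_1(M>x)\ge x^{-\alpha-o(1)}$.
\end{lem}

For $\theta\in[0,1]$ let
\[
J_x(\theta):=\e_1\big[(1-\theta)^L;M\le x\big]-(1-\theta).
\]
This function is convex. It is non-decreasing because $\e_1L=1$, and $J_x(0)=-\p_1(M>x)$. The branching property at $\L$ gives $J_x(q)=0$ for $q=q(x)$, that is,
\begin{equation}\label{fix}
\e_1\big[(1-q)^L;M>x\big]=\e_1\big[(1-q)^L-1+qL\big].
\end{equation}
The right side is at most $q^p\e_1L^p$. The left side is at least $\frac12\p_1(M>x)-\p_1(qL>\frac12)$. Also $\ell(u)\le2\sup_nZ_n$. Markov's and Doob's inequalities therefore give
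\begin{equation}\label{apriori}
\p_1(M>x)\le Cq(x)^p,\qquad q(x)\le2/x .
\end{equation}
Let $a_1:=\E[(1+H)^{-2}]$. The following comparison is proved in Section \ref{inv}.

\begin{prop}\label{comp}
The function $\Psi_x$ is non-decreasing. Let $1<\alpha'<\alpha<\infty$ and $K>0$, and suppose that every $t\in(1,\alpha)$ is admissible. There is $\gamma>0$ such that, for large $x$ and all $\theta\in[x^{-\alpha'},K/x]$,
\[
\Psi_x\big((1-x^{-\gamma})\theta\big)-x^{-\alpha-\gamma}\le a_1J_x(\theta)\le\Psi_x\big((1+x^{-\gamma})\theta\big)+x^{-\alpha-\gamma}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{ann}]
By \eqref{apriori} and Lemma \ref{lower}, $x^{-\alpha/p-o(1)}\le q\le2/x$. Apply Proposition \ref{comp} with $\alpha'\in(\alpha/p,\alpha)$ and $K=4$, and put $\eps=x^{-\gamma/2}$. Since $J_x$ is convex and vanishes at $q$,
\[
\pm J_x((1\pm\eps)q)\ge\eps\,\p_1(M>x)\ge x^{-\alpha-\gamma/2-o(1)}.
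\]
So $\Psi_x$ is negative at $(1-\eps)(1-x^{-\gamma})q$ and positive at $(1+\eps)(1+x^{-\gamma})q$. It is non-decreasing and analytic on $(0,\infty)$. Hence it has exactly one positive zero, which lies between these two points.
\end{proof}

The quenched results rest on two lemmas. The first plays the role of Hu's analysis \cite{Hu} of the recursion for the Laplace transform of $\tau_1$.

\begin{lem}\label{contract}
Let $\xi\in[0,1]$ be a function of the environment such that $\E(\xi-\sum_vA_v\xi^{(v)})^+\le\delta\le\frac12$. Then $\E|\xi-W\,\E\xi|\le C\delta\log(1/\delta)$.
\end{lem}

\begin{proof}
The variable $\xi-\sum_vA_v\xi^{(v)}$ is centred, so its $L^1$ norm is at most $2\delta$. By iteration, $\E|\xi-\sum_{|u|=n}e^{-V(u)}\xi^{(u)}|\le2n\delta$. Given the first $n$ generations, the variables $\xi^{(u)}-W^{(u)}\E\xi$ are independent and centred. Thus
\[
\E\Big|\sum_{|u|=n}e^{-V(u)}\xi^{(u)}-W\,\E\xi\Big|^p\le C\psi(p)^n.
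\]
Take $n=\lceil C\log(1/\delta)\rceil$.
\end{proof}

Let $\tilde\ell_k$ be the largest local time produced by a single excursion up to time $k$, the current excursion included.

\begin{lem}\label{split}
Almost surely, for $\tau_{n-1}<k\le\tau_n$ and $n\to\infty$, we have $\ell^\star_k=\max\{(\M+o(1))n,\ \tilde\ell_k\}$.
\end{lem}

\begin{proof}
Let $j=2^i$. By \eqref{m1} and the inequalities of Doob and von Bahr--Esseen under $\p^\en$,
\[
\p\Big(\max_{|u|\le i^2}\max_{n\le j}|\ell_{\tau_n}(u)-n\pi(u)|>\eps j\Big)\le C\eps^{-p}i^2j^{1-p}.
\]
A vertex visited by two excursions belongs to $\B$. So, except with probability $Cj^pe^{-ci^2}$, no vertex beyond generation $i^2$ is visited by two of the first $j$ excursions. Both bounds are summable in $i$. Apply the Borel--Cantelli lemma, and take $j/2<n\le j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{que}]
If $\ell^\star_{\tau_1}>x\ge M$, the level $x$ is exceeded in the subtree of a vertex of $\L$. It is then exceeded within a single excursion into the subtree of a child of $\rho$. Hence
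\[
q^\en(x)\le\sum_vA_v\,q^\en(x)^{(v)}+\p_1^\en(M>x).
\]
Lemma \ref{contract} and \eqref{apriori} give $\E|q^\en/q-W|\le Cq^{p-1}\log(1/q)$. These bounds are summable over the endpoints of the non-empty intervals $\{x\in\mathbb N:e^{-\sqrt{k+1}}<q(x)\le e^{-\sqrt k}\}$. So $q^\en/q\to W$ almost surely along these endpoints, and then along all $x$ by monotonicity. The second assertion follows from Lemma \ref{split}, because $\p^\en(\tilde\ell_{\tau_n}\le tn)=(1-q^\en(tn))^n$ and $nq(tn)\le2/t$.
\end{proof}

\section{Edge local times and their invariant measure}\label{inv}

\subsection{An exact identity}

Let $k_h(y):=h^{-2}e^{-y/h}$ for $y>0$, and put
\[
\mu(dy):=\E[k_{1+H}(y)]\,dy,\qquad \nu(dy):=\E[k_H(y)]\,dy,\qquad a_j:=\E\frac{H^{j-1}}{(1+H)^{j+1}}\quad(j\ge1).
\]
Both measures have first moment one, and $\sum_jja_j=1$. Direct computation gives
\begin{equation}\label{PG}
a_j=\int e^{-y}\frac{y^j}{j!}\,\nu(dy),\qquad \sum_ja_j\,\p_j(Y\in dy)=\mu(dy).
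\end{equation}
Moreover, $H$ has the law of $e^{-S_1}(1+H')$, with $H'$ an independent copy of $H$. So for $f\ge0$,
\begin{equation}\label{munu}
\int\mu(dy)\,\E\sum_vf(yA_v)=\E\frac{f(H\mathbf e)}{H}=\int f\,d\nu .
\end{equation}
Together these show that
\begin{equation}\label{invariance}
\sum_ja_j\,\e_j\sum_vf_{\beta(v)}=\sum_ja_jf_j\qquad\text{if }f_j\ge0\text{ and }f_0=0.
\end{equation}
Let $t$ be admissible. Since $k_h(y)\le Ch^{t-1}y^{-t-1}$, the densities of $\mu$ and $\nu$ are at most $Cy^{-t-1}$. Also $\sum_ja_jj^t\le\int y^t\mu(dy)<\infty$.

If $0\le g(j)\le Cj^t$, then $F_j:=\e_j\sum_{u\in\B}g(\beta(u))$ is at most $Cj^t$ and satisfies $F_j=g(j)+\e_j\sum_vF_{\beta(v)}\ind{\beta(v)\ge2}$. Summing against $a_j$ yields
\begin{equation}\label{occ}
a_1\,\e_1\sum_{u\in\B}g(\beta(u))=\sum_ja_jg(j).
\end{equation}

Now fix $\theta$ and $x$. Put $f_0=0$, $f_1=\theta$, and $f_j=1-\e_j[(1-\theta)^L;M\le x]$ for $j\ge2$. The branching property gives, for all $j\ge1$,
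\[
\e_j\Big[\ind{\ell(\rho)\le x}\prod_v(1-f_{\beta(v)})\Big]=1-f_j+\ind{j=1}J_x(\theta).
\]
Sum against $a_j$ and use \eqref{invariance}. We obtain
\begin{equation}\label{identity}
a_1J_x(\theta)=\sum_ja_j\,\e_j\Big[\sum_vf_{\beta(v)}-1+\ind{\ell(\rho)\le x}\prod_v(1-f_{\beta(v)})\Big].
\end{equation}

\subsection{Proof of Proposition \ref{comp}}

For $\nu$-integrable $g$ with values in $[0,1]$, set
\[
\D(g):=\int\mu(dy)\,\E\Big[\sum_vg(yA_v)-1+\ind{y\pi(\rho)\le x}\prod_v(1-g(yA_v))\Big].
\]
The partial derivative of the bracket with respect to each $g(yA_v)$ lies in $[0,1]$. So \eqref{munu} gives
\begin{equation}\label{lip}
\D(g)-\D(g')\le\int(g-g')^+d\nu .
\end{equation}
Write $\phi_\theta=\phi_{\theta,x}$. It is $O(y)$, hence $\nu$-integrable. Since $W=\sum_vA_vW^{(v)}$ and $\M=\pi(\rho)\vee\max_vA_v\M^{(v)}$,
\begin{equation}\label{lindley}
1-\phi_\theta(y)=\E\Big[\ind{y\pi(\rho)\le x}\prod_v(1-\phi_\theta(yA_v))\Big].
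\end{equation}
Thus $\D(\phi_\theta)=\int\phi_\theta\,d(\nu-\mu)=\Psi_x(\theta)$. By \eqref{lip}, $\Psi_x$ is non-decreasing.

Set
\[
\delta=\frac{\alpha-\alpha'}{2\alpha},\qquad \sigma=\frac12\min\Big(\alpha-1,\frac\alpha2\Big),\qquad \eta=x^{-\delta\sigma/(2\alpha)}.
\]
Below, $t<\alpha$ is taken close enough to $\alpha$, and then $\gamma$ small enough.

\paragraph{Step 1.} Let $\hat f(y):=\sum_je^{-y}y^jf_j/j!$. If $\ell(\rho)$ is replaced by $Y\pi(\rho)$ in \eqref{identity}, the right side becomes $\D(\hat f)$, by \eqref{PG}. This replacement changes the indicator only if $|Y\pi(\rho)-x|\le\eta x$ or $|\ell(\rho)-Y\pi(\rho)|>\eta x$. The central moments of the Gamma and Poisson laws give $\e_j|\ell(\rho)-Y\pi(\rho)|^{2t}\le Cj^t$. With the density bound on $\mu$, we get
\begin{equation}\label{step1}
|a_1J_x(\theta)-\D(\hat f)|\le C\eta x^{-t}+C(\eta x)^{-2t}=o(x^{-\alpha-\gamma}).
\end{equation}

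\paragraph{Step 2.} Run a Poisson$(y)$ number $j$ of excursions. Let $(L',M')$ be $(L,M)$ if $j\ge2$, and $(j,0)$ otherwise. Then $1-\hat f(y)=\e[(1-\theta)^{L'};M'\le x]$ and $\e L'=y$.

For $y\le x^\delta$, \eqref{m2} gives
\[
|\hat f(y)-\theta y|+|\phi_\theta(y)-\theta y|\le C\theta^p(y+y^p)+Cx^{-t}(y+y^t)\le x^{-2\gamma}\theta y,
\]
where the last inequality uses $x^{-\alpha'}\le\theta\le K/x$.

For $y>x^\delta$, \eqref{m2} gives $\e|L'-yW|^p\le Cy\log y$ and $\e|M'-y\M|^t\le Cy^{1\vee\frac t2}\log y$. Also $|(1-\theta)^{L'}-e^{-\theta yW}|\le\theta^2L'+\theta|L'-yW|$. Hence, for all $y>0$,
\begin{gather}
|\hat f(y)-\phi_\theta(y)|\le x^{-2\gamma}\theta y+\varrho(y),\label{step2}\\
\varrho(y):=\ind{y>x^\delta}\Big(\P(|y\M-x|\le\eta x)+C(\eta x)^{-t}y^{1\vee\frac t2}\log y\Big).\nonumber
\end{gather}
By the density bound on $\nu$,
\[
\int\varrho\,d\nu\le C\eta x^{-t}+C(\eta x)^{-t}x^{-\delta\sigma}=o(x^{-\alpha-\gamma}).
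\]

\paragraph{Step 3.} Fix $m$ with $\E[W;\M\le m]>0$. For $y\le x/m$ and $\theta'\le2K/x$,
\[
\partial_{\theta'}\phi_{\theta'}(y)\ge y\,\E[We^{-2KW/m};\M\le m]=cy .
\]
Let $\theta_\pm=(1\pm x^{-\gamma})\theta$. By \eqref{step2}, $\phi_{\theta_-}-\varrho\le\hat f\le\phi_{\theta_+}+\varrho$ on $(0,x/m]$. On the remaining range,
\[
\int_{x/m}^\infty x^{-2\gamma}\theta y\,\nu(dy)\le x^{-\alpha-2\gamma+o(1)},
\]
since the density bound holds for every $t\in(1,\alpha)$. Thus $(\hat f-\phi_{\theta_+})^+$ and $(\phi_{\theta_-}-\hat f)^+$ have $\nu$-integral $o(x^{-\alpha-\gamma})$. We conclude by \eqref{lip} and \eqref{step1}.\qed

\section{Tails of the environment: proof of Corollary \ref{reg}}\label{env}

\begin{lem}\label{transfer}
Let $\varrho$ be regularly varying with index $-s$, where $1<s<\kappa+1$. Suppose that $|g(r)|\le C/r$ for all $r>0$, and that $g(r)/\varrho(r)\to l$ as $r\to\infty$. Then, as $x\to\infty$,
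\[
\int g(x/y)\,(\mu-\nu)(dy)=(lK_s+o(1))\varrho(x),\qquad \int|g(x/y)|\,|\mu-\nu|(dy)\le(C_s|l|+o(1))\varrho(x).
\]
\end{lem}

\begin{proof}
The density of $\mu-\nu$ is $\E\int_H^{1+H}\partial_hk_h\,dh$, and $\int y^s|\partial_hk_h(y)|\,dy=Ch^{s-2}$. Hence $\int y^s\,d|\mu-\nu|<\infty$ and $\int y^s\,d(\mu-\nu)=K_s$ for all $s\in(1,\kappa+1)$. Potter's bounds give $|g(x/y)|\le C\varrho(x)(y^{s-\eps}+y^{s+\eps})$ when $x/y$ exceeds a large constant. For the other values of $y$, the same bound follows from $|g(x/y)|\le Cy/x$. Apply dominated convergence.
\end{proof}

Since $\mu$ and $\nu$ have the same first moment,
\[
\Psi_x(z/x)=\int\Xi_z(x/y)\,(\mu-\nu)(dy),\qquad \Xi_z(r):=\E\big[e^{-zW/r}\ind{\M\le r}-1+zW/r\big].
\]
Under (S), Karamata's theorem gives $\Xi_z(r)/\P(W>r)\to G(z)$. Under (G),
\[
\E[e^{-W/r}-1+W/r]\sim \frac{U(r)}{2r^2},\qquad \E[W;W>r]=o(U(r)/r).
\]
As $\M\le2\sup_nW_n$, Doob's inequality then gives $\P(\M>r)=o(U(r)/r^2)$, so $\Xi_z(r)\sim z^2U(r)/(2r^2)$ for $z>0$. Note that $K_2=2$.

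In both cases $W\in L^t$ for $1<t<\alpha$, where $\alpha$ is read as $2$ under (G). Then $W_1\in L^t$, and $\E W^t\ge\psi(t)\E W^t$. By convexity of $\psi$, all these $t$ are admissible. Lemma \ref{transfer} and Proposition \ref{comp} now give, for $z>0$,
\begin{equation}\label{limG}
b(x)\Psi_x(z/x)\to G(z),\qquad a_1b(x)J_x(z/x)\to G(z).
\end{equation}
The second limit also holds at $z=0$: let $z\downarrow0$ in $2J_x(z/x)-J_x(2z/x)\le J_x(0)\le J_x(z/x)$.

\paragraph{Part 1.} Condition (S) implies Assumption \ref{A2}, and \eqref{limG} gives $x\theta(x)\to z_0>0$. Apply Theorem \ref{ann}.

\paragraph{Part 2.} The quantity $\Psi_x(\theta)$ is the integral against $\mu-\nu$ of
\[
\E[e^{-\theta yW}-1+\theta yW]-\P(y\M>x)+\E[1-e^{-\theta yW};y\M>x].
\]
The last term lies between $0$ and $\eps\P(y\M>x)+\P(\theta yW>\eps)$, for every $\eps>0$. By Lemma \ref{transfer}, as $\theta\to0$ and $x\to\infty$,
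\[
\Psi_x(\theta)=(1+o(1))\,\theta^2U(1/\theta)-(1+o(1))\,K_\alpha\P(\M>x).
\]
Take $\theta=\theta(x)$ and apply Theorem \ref{ann}.

\paragraph{Part 3.} By \eqref{kesten}, $U(x)\sim2C_0\log x$ if $\kappa=2$, and $U(x)\to\E W^2<\infty$ if $\kappa>2$. So part 2 applies when $\kappa\ge2$.

Let $\kappa<2$ and $z\ge 0$. Put $\chi(y):=\Xi_z(1/y)=zy-\phi_{z,1}(y)$ and $D(y):=\chi(y)-\E\sum_v\chi(yA_v)$. By \eqref{lindley} and $\phi_{z,1}(y)\le Cy$,
\[
|D(y)|\le C\,\E\big[(y(1+W_1))^2\wedge y(1+W_1)\big].
\]
This bound is monotone in $y$ and integrable against $y^{-\kappa-1}dy$. Also $D$ is a difference of monotone functions. Hence $s\mapsto e^{\kappa s}D(e^{-s})$ is directly Riemann integrable. Since $|\chi(y)|\le Cy^p$, iteration gives $\chi(y)=\E\sum_uD(ye^{-V(u)})$. The probability measure $\E\sum_vA_v^\kappa\delta_{\log A_v}$ is non-lattice, with finite positive mean. By the key renewal theorem on the line, $r^\kappa\Xi_z(r)$ converges as $r\to\infty$.

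Taking differences, $r^\kappa\E[e^{-zW/r};sr<\M\le s'r]$ converges for all $z\ge0$ and $0<s<s'$. By \eqref{kesten}, the measures in (S) are relatively compact and their marginals converge. These limits determine any limit point. So (S) holds.\qed

\section{Deterministic times: proof of Theorem \ref{fixed}}\label{time}

\subsection{Growth of the local times on $\B$}

Let $L_k$ be the number of vertices of $\L$ visited by time $k$, and let $M_k:=\max_{u\in\B}\ell_k(u)$. The planar path $(L_k,M_k)$ goes from the origin to $(L,M)$. Let $\Delta$ be the smallest number such that this path stays within distance $\Delta$ of some line through the origin. The next lemma is proved in Section \ref{tech}.

\begin{lem}\label{linear}
Under {\rm(S)}, $b(x)\,\p_1(\Delta>\eps x)\to0$ for every $\eps>0$.
\end{lem}

Let $L^x$ be the value of $L_k$ when $M_k$ first exceeds $x$, with $L^x=L$ if $M\le x$. We claim that
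\begin{equation}\label{Ex}
E_x(\theta):=\e_1\big[(1-\theta)^{L^x};M>x\big]\quad\text{satisfies}\quad a_1b(x)E_x(\theta)\to G_+(z)\ \text{ if }x\theta\to z.
\end{equation}
Under (G) this follows from \eqref{limG} at $z=0$. Under (S), \eqref{limG} and the homogeneity of $\Lambda$ give, for $z\ge0$ and $s\ge1$,
\[
a_1b(x)\,\e_1\big[(1-z/x)^L;x<M\le sx\big]=a_1b(x)\big(J_{sx}(z/x)-J_x(z/x)\big)\to\int_{1<m\le s}e^{-zw}d\Lambda,
\]
as well as $a_1b(x)\p_1(M>sx)\to\Lambda(m>s)$. Hence $a_1b(x)\p_1((L,M)/x\in\cdot\,,M>x)$ converges weakly to the restriction of $\Lambda$ to $\{m>1\}$.

Suppose that $x<M\le Kx$, $L\le Kx$ and $\Delta\le\eps x$. The points $(L^x,\lfloor x\rfloor+1)$ and $(L,M)$ are within $\eps x$ of a line through the origin, so their determinant is $O(K\eps x^2)$. Thus $|L^x/x-L/M|\le CK(\eps+1/x)$. With Lemma \ref{linear}, this proves \eqref{Ex}.

\subsection{Killing the walk}

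Fix $\lambda>0$ and put $\lambda_x:=\lambda/(2b(x))$. Mark each step independently with probability $1-e^{-\lambda_x}$. An excursion \emph{stops} at the first step which is marked, or at which one of its own local times exceeds $x$. A stopped excursion is of \emph{kind 1} if that step is marked, and of \emph{kind 2} otherwise. Let $\xi_i$ and $q_i$ be the quenched and annealed probabilities of kind $i$. Put $\bar q:=q_1+q_2$, which tends to $0$.

An excursion consists of $L$ independent sub-excursions and of $\Theta:=2\sum_{u\in\B}\beta(u)$ other steps. By \eqref{occ}, $\e_1\Theta=2/a_1$. We have $1-\bar q=\e_1[e^{-\lambda_x\Theta}(1-\bar q)^L;M\le x]$. So, by dominated convergence,
\[
J_x(\bar q)=\e_1\big[(1-e^{-\lambda_x\Theta})(1-\bar q)^L;M\le x\big]\sim\frac{\lambda}{a_1b(x)} .
\]
Since $J_x$ is non-decreasing, \eqref{limG} gives $x\bar q\to z_\lambda$.

Ignoring the marks on the $\Theta$ other steps changes the probability of kind 2 by at most
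\[
\lambda_x\,\e_1\big[\Theta\,\big((1\wedge\bar qL)+\ind{M>x}\big)\big]=o(\lambda_x).
\]
Once they are ignored, kind 2 occurs in two ways. Either the first stopped sub-excursion is among the first $L^x$ and is of kind 2, or none of the first $L^x$ stops and $M>x$. Therefore
\[
q_2=\frac{q_2}{\bar q}\,\e_1\big[1-(1-\bar q)^{L^x}\big]+E_x(\bar q)+o(\lambda_x).
\]
The expectation equals $\bar q-J_x(\bar q)-E_x(\bar q)$. So
\[
\frac{q_2}{\bar q}\big(J_x(\bar q)+E_x(\bar q)\big)=E_x(\bar q)+o(\lambda_x),
\]
and \eqref{Ex} gives $q_1/\bar q\to\lambda/(\lambda+G_+(z_\lambda))$.

Suppose that the excursion is of kind $i$, that $M\le x$, and that its first and last steps are unmarked. Then one of its excursions into the subtree of a child of $\rho$ is of kind $i$. So Lemma \ref{contract} applies to $\xi_i$ with $\delta=\p_1(M>x)+2\lambda_x$. It gives $x\,\E|\xi_i-q_iW|\le x^{-c}$. Hence, almost surely,
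\begin{equation}\label{xi}
x(\xi_1+\xi_2)\to z_\lambda W,\qquad x\xi_1\to\frac{\lambda}{\lambda+G_+(z_\lambda)}\,z_\lambda W,
\end{equation}
along $x=e^{\sqrt k}$ and for all rational $\lambda$. Each $\xi_i$ is monotone in the level and in the marking rate, $b$ is regularly varying, and the limits are continuous in $\lambda$. So \eqref{xi} holds along all $x$ and for all $\lambda>0$.

Part 1 follows from Lemma \ref{split} and $\e^\en[e^{-\lambda_x\tau_n};\tilde\ell_{\tau_n}\le x]=(1-\xi_1-\xi_2)^n$.

For part 2, let $T_x$ and $\tilde T_x$ be the first times at which $\ell^\star_k$ and $\tilde\ell_k$ exceed $x$. The first mark occurs by time $\tau_n\wedge\tilde T_x$ exactly when the first stopped excursion is among the first $n$ and is of kind 1. Hence
\[
\e^\en\big[1-e^{-\lambda_x(\tau_n\wedge\tilde T_x)}\big]=\frac{\xi_1}{\xi_1+\xi_2}\big(1-(1-\xi_1-\xi_2)^n\big).
\]
By Lemma \ref{split}, for large $x$ the time $T_x$ lies between the values of $\tau_n\wedge\tilde T_x$ at $n=\lfloor(1\pm\eps)x/\M\rfloor$. So $\e^\en[1-e^{-\lambda_xT_x}]$ converges to the expression in the theorem. This expression tends to $0$ as $\lambda\to0$, and to $1$ as $\lambda\to\infty$. Thus $T_x/(2b(x))$ converges in law to a variable $\mathcal T\in(0,\infty)$. We conclude by $\{\ell^\star_n\le x\}=\{T_x>n\}$ and the regular variation of $b$.\qed

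\section{The case $\kappa=\infty$: proof of Theorem \ref{light}}\label{infty}

Here $V$ is non-decreasing along rays, and we may take $p=2$. Put $r(s):=s/(1+s)$ and $\varphi(s):=r(s)^x(1-r(s))$. The function $\varphi$ increases on $[0,x]$, and $\bar a(x)=\E\varphi(H)=\sum_{j>x}a_j$.

\paragraph{Step 1: reduction to a lower bound.} Sort the pairs of vertices of $\L$ by their last common ancestor. By \eqref{occ},
\[
a_1\e_1[L(L-1)]=\sum_ja_jj(j+1)\,\E\sum_{v\ne v'}A_vA_{v'}=\frac{2\,\E\sum_{v\ne v'}A_vA_{v'}}{1-\psi(2)}=2\E W^2 .
\]
Since $\p_1(qL>\eps)=o(q^2)$, \eqref{fix} gives $q^2\,\E W^2\sim a_1\p_1(M>x)$. By \eqref{occ} again, $a_1\p_1(M>x)\le\bar a(x)$.

Let $H_u:=e^{-V(u)}R(u)-1$ and $H_k:=\sum_{i=1}^ke^{-S_i}$. For one excursion,
\[
\p^\en(\beta(u)>x)=e^{-V(u)}\varphi(H_u),\qquad \p^\en(\beta(u)=1)=e^{-V(u)}(1+H_u)^{-2}.
\]
Let $n=x^2$ and $N:=\#\{u:|u|\le n,\ \beta(u)>x\}$. Considering the last ancestor of type 1 of such a vertex, we get
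\[
\p_1(N\ge1)\le\p_1(M>x)\sum_{k\le n}\E(1+H_k)^{-2}\sim na_1\p_1(M>x).
\]
It remains to prove that $\p_1(N\ge1)$ is at least $(1-o(1))n\bar a(x)$ in cases (a) and (b), and at least $n\bar a(x)^{1+o(1)}$ in general.

\paragraph{Step 2: the scale of $H$.} Let $\eps_\eta:=\P(e^{-S_1}>1-\eta)$, which is less than $1$ for small $\eta$. Grouping the terms of $H$ gives $H\le\sum_{i\ge0}(1-\eta)^i(1+g_i)$, with independent $g_i$ such that $\P(g_i\ge l)=\eps_\eta^l$. So $\E e^{KH}<\infty$ if $\eps_\eta e^K<1$. In cases (a) and (b), every $K$ is allowed.

Define $h=h(x)$ by $\E[r(H)^x]=e^{-x/h}$, and let $\omega:=x/h^2$. By Jensen's inequality and $r(H)\le e^{-1/(1+H)}$, we have $c\le h\le C\sqrt x$. In cases (a) and (b), $\omega\to\infty$. If (a) fails, $H$ is unbounded and $h\to\infty$.

Restricting to $1+H\le x^2$ shows that $\frac12x^{-2}e^{-x/h}\le\bar a(x)\le e^{-x/h}$. Next, $\P(H>2h)\le e^{-x/h}r(2h)^{-x}\le e^{-x/(2h)}$. Stopping the series when it passes $s$ gives $\P(H>s+s'+1)\le\P(H>s)\P(H>s')$. Hence
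\begin{equation}\label{Htail}
\P(H>8h+3)\le e^{-2x/h}.
\end{equation}
Finally $|\varphi'|\le x+1$ and $\E(H-H_k)\le C\psi(2)^k$. So $\E\varphi(H_k)\sim\bar a(x)$ uniformly in $k\ge x^{3/2}-1$.

\paragraph{Step 3: the environment seen from a heavily used edge.} Fix $k\in[x^{3/2},n]$. All estimates below are uniform in $k$. For $|u|=k$, let $u^d$ be the ancestor of $u$ at distance $d$, and put
\[
B_d:=e^{V(u^d)-V(u^{d-1})},\qquad \Sigma_d:=W_1^{(u^d)},\qquad\text{so that}\quad H_u=\sum_{d=1}^kB_1\cdots B_d .
\]
Choose $(\en,u)$ with weight $e^{-V(u)}$. By the spinal decomposition \cite{Ly}, the pairs $(B_d,\Sigma_d)$ are i.i.d., $B_d$ has the law of $e^{-S_1}$, and $\Sigma_d$ has the size-biased law of $W_1$. The subtrees off the ancestral line, and the subtree of $u$, are independent copies of $\en$.

Let $\Q_k$ be this law reweighted by $\varphi(H_u)/\E\varphi(H_k)$, together with an excursion of law $\p^\en(\cdot\mid\beta(u)>x)$. Let $A^*$ be the essential supremum of $B_1$. We claim that, with $\Q_k$-probability tending to one,
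\begin{equation}\label{good}
\max_{v\le u}H_v\le8h+3,\qquad B_1\ge A^*/2 .
\end{equation}
The first bound follows from \eqref{Htail} and a union bound. On that event, $H_u=B_1(1+H_{\pa u})$ with $H_{\pa u}\le Ch$. Replacing a value $B_1<A^*/2$ by a value above $3A^*/4$ then multiplies $\varphi(H_u)$ by at least $ce^{cx/h}$. This proves the second bound.

We also claim that, for each $\eps>0$, with $\Q_k$-probability tending to one, all $d\le k$ satisfy
\begin{equation}\label{sib}
\Sigma_d\le e^{\eps\omega(d\wedge h)}\ \text{ in cases (a) and (b)},\qquad \Sigma_d\le e^{\eps x/h}\ \text{ in general}.
\end{equation}
In case (a), $h$ is bounded and $\varphi(H_u)\le(A^*)^x=e^{o(x)}\bar a(x)$, so Markov's inequality suffices. Otherwise $h\to\infty$. Let $H'$ be the sum defining $H_u$, computed for the sequence with $B_d$ deleted. It is independent of $\Sigma_d$, has the law of $H_{k-1}$, and satisfies $H_u\le H'+1$. We have $\varphi(s+1)\le e^{x/s^2}\varphi(s)$ and $\varphi(s+1)\le e^{-x/(s+2)}$. Using the first bound when $H'\ge h/4$, and the second otherwise,
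\[
\varphi(H_u)\le e^{16\omega}\varphi(H')+e^{-2x/h}+\ind{H'>8h+3}.
\]
Hence $\Q_k(\Sigma_d>y)\le Ce^{16\omega}\E[W_1;W_1>y]$. A union bound proves \eqref{sib}. It uses a high moment of $W_1$ in case (b). In general it uses the second moment and $\omega=o(x/h)$.

\paragraph{Step 4: a second heavily used edge.} Fix $(\en,u)$ satisfying \eqref{good}, and a vertex $u'\ne u$. Let $w$ be the last common ancestor of $u$ and $u'$, let $d$ be their distance, and let $\zeta:=e^{V(u')-V(w)}\ge1$. Write $r=r(H_u)$.

Given $\beta(u)>x$, the crossings from $\pa u$ to $u$ cut the excursion into independent pieces: an initial one, $x+g$ identically distributed loops, and a final one. Here $\p^\en(g\ge i)=r^i$, so $g$ has mean $H_u\ge c$. The same description with $x=0$ holds given $\beta(u)\ge1$. Separating the crossings into $u'$ made before and after the first visit to $u$ gives $\e^\en[\beta(u')\mid\beta(u)\ge1]\le2R(w)e^{-V(u')}$. Therefore
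\begin{equation}\label{first}
\e^\en[\beta(u')\mid\beta(u)>x]\le2(1+x/H_u)(1+H_w)/\zeta\le Cx^2/\zeta .
\end{equation}

Now suppose that $H_{u'}\le H_u$. The successive crossings from $\pa u$ to $u$ (state 1) and from $\pa{u'}$ to $u'$ (state 2) form a killed Markov chain, with matrix $(Q_{ij})$. Let
\[
\varpi:=\frac{Q_{12}Q_{21}}{(1-Q_{11})(1-Q_{22})}\le\frac{R(w)^2}{R(u)R(u')}
\]
be the probability of a round trip. Then $1-r=(1-Q_{11})(1-\varpi)$, and likewise for $u'$. So $Q_{22}\le Q_{11}$, and $\delta:=r-\varpi=Q_{11}(1-\varpi)$.

Since $V$ is non-decreasing, the walk leaves $u$ towards $\pa u$ before reaching state 2 with probability at least $1/2$. It then re-enters $u$ before reaching state 2 with probability at least $B_1/3$. So $Q_{11}\ge c$. By \eqref{good},
\[
\frac{R(u)}{R(w)}=\prod_{w<v\le u}\Big(1+\frac1{H_v}\Big)\ge1+\frac{|u|-|w|}{Ch},\qquad \frac{R(u')}{R(w)}\ge1+\frac{|u'|-|w|+\zeta-1}{Ch}.
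\]
Hence $\delta\ge c\min(1,(d+\zeta)/h)$.

Take $z=1+(1-r)/2$. A piece which meets state 2 does so a geometric number of times. The generating function of this number at $z$ is
\[
1+\frac{z-1}{1-Q_{22}z}\le1+\frac{z-1}{(1-Q_{11})(1-\delta/2)}\le2 .
\]
A loop meets state 2 with probability $(1-Q_{11})\varpi/r\le(1-Q_{11})(1-\delta)$. So the generating function $m$ of its number of visits to state 2 satisfies
\[
m\le1+(z-1)(1-\delta/2)\le ze^{-(1-r)\delta/6}.
\]
Also $rm\le1-(1-r)/2$, whence $\e^\en m^g\le2$ and $\e^\en[gm^g]\le6\,\e^\en g$. Thus the conditional mean of $z^{\beta(u')}\ind{\beta(u')\ge1}$ is at most $Cm^x$. Summing over the choice of a piece which meets state 2, it is also at most $Cm^x$ times the left side of \eqref{first}. By Markov's inequality,
\begin{equation}\label{pair}
\p^\en(\beta(u')>x\mid\beta(u)>x)\le C\Big(1\wedge\frac{x^2}\zeta\Big)e^{-c\omega((d+\zeta)\wedge h)}\le\frac C\zeta\,e^{-c\omega(d\wedge h)}.
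\end{equation}
The last step, with a smaller $c$, uses $\omega\ge c$ and $\omega h\ge c\sqrt x$.

\paragraph{Step 5: conclusion.} Fix $d_1=|u|-|w|$ and $d_2=|u'|-|w|$. Given $(B_d,\Sigma_d)_{d\le k}$, the sum of $1/\zeta$ over the corresponding $u'$ has mean at most $1+\Sigma_{d_1}$, where $\Sigma_0:=0$.

In cases (a) and (b), sum \eqref{pair} over $d_1,d_2\le n$ with $d_1+d_2\ge1$, and use \eqref{sib} with a small $\eps$. The result tends to $0$. So with $\Q_k$-probability $1-o(1)$, no other vertex $u'$ counted in $N$ has $H_{u'}\le H_u$. At most one vertex counted in $N$ has this property. Hence
\[
\p_1(N\ge1)\ge(1-o(1))\sum_{x^{3/2}\le k\le n}\E\varphi(H_k)=(1-o(1))\,n\bar a(x).
\]
In general, \eqref{first} and \eqref{sib} give $\Q_k(N\le x^Ce^{\eps x/h})\ge\frac12$. Since $\p_1(N\ge1)=\sum_{k\le n}\E\varphi(H_k)\,\Q_k[1/N]$ and $\log\bar a(x)\sim-x/h$, we obtain $\p_1(N\ge1)\ge n\bar a(x)^{1+o(1)}$.\qed

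\section{Proofs of the technical lemmas}\label{tech}

\subsection{Proof of Lemma \ref{mom}}

A Poisson variable of mean $y$ has $t$-th moment at most $(1+\eps)y^t+C_\eps y$. Similarly $\e_jY^t\le(1+\eps)j^t+C_\eps j$. So there are $\lambda<1$ and $C_1$ such that
\[
\e_j\sum_v\beta(v)^t\le\lambda j^t+C_1j,\qquad \e_j\ell(\rho)^t\le Cj^t .
\]
By the second inequality, it suffices to prove the first two bounds of \eqref{m1} with $\beta$ in place of $\ell$. The first bound follows by induction from $\e_1Z_n=1$.

For the second we use a drift argument, as in \cite{CdRH}. Let $m_j:=\e_j\#\{|v|=1:\beta(v)=1\}>0$, and let $\lambda'\in(\lambda,1)$. Choose $K>1$ such that $(C_1+1)j\le(\lambda'-\lambda)j^t+Km_j$ for all $j\ge1$. With $F(j):=j^t+Kj$,
\[
\e_j\sum_vF(\beta(v))\ind{\beta(v)\ge2}\le\lambda j^t+C_1j+K(j-m_j)\le\lambda'j^t+(K-1)j\le e^{-c}F(j).
\]
Iterating gives the second bound.

Let $D_u:=\sum_{v:\pa v=u}\beta(v)-\beta(u)$. Given the types up to generation $n$, the $D_u$ with $|u|=n$ are independent and centred, with $p$-th moments at most $C\beta(u)^p$. Since $Z_n=j+\sum_{|u|<n}D_u$, we get $\e_1Z_n^p\le C(n+1)$.

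The martingale $\tilde Z_n:=j+\sum_{u\in\B,|u|<n}D_u$ converges to $L$, and $\e_j|L-\tilde Z_n|^p\le Cj^pe^{-cn}$. In particular $\e_jL=j$. Next,
\[
Z_n-\tilde Z_n=\sum_{u\in\L,\,|u|\le n}\big(Z^{(u)}_{n-|u|}-1\big)
\]
is a sum of at most $L$ conditionally independent centred terms. Its $p$-th moment is at most $Cj(n+1)$. The same bound holds for $Z_n-jW_n$, which under $\p^\en$ is a sum of $j$ independent centred terms. Altogether,
\[
\e_j|L-jW|^p\le Cj(n+1)+Cj^pe^{-cn}.
\]

Finally, let $\ell^i(u)$ be the contribution of the $i$-th excursion to $\ell(u)$. A vertex outside $\B$ is visited by at most one excursion, so
\[
|M-j\M|\le\max_{|u|\le n}|\ell(u)-j\pi(u)|+\max_{|u|\le n,\,i\le j}\ell^i(u)+\max_{u\in\B,\,|u|>n}\ell(u)+j\sup_{|u|>n}\pi(u).
\]
Take $t$-th powers and bound the maxima by sums. The Marcinkiewicz--Zygmund inequality gives $\e^\en|\ell(u)-j\pi(u)|^t\le Cj^{1\vee\frac t2}\e^\en[\ell^1(u)^t]$. With \eqref{m1},
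\[
\e_j|M-j\M|^t\le Cj^{1\vee\frac t2}(n+1)+Cj^te^{-cn}.
\]
Choosing $n=\lceil C\log(2j)\rceil$ in both estimates proves \eqref{m2}.\qed

\subsection{Proof of Lemma \ref{lower}}

Suppose that $\kappa<\infty$, and let $t>\kappa$. The function $P(x):=\P(\sup_ue^{-V(u)}>x)$ is positive and tends to $0$. We first show that $P(x)\ge cx^{-t}$ for large $x$.

By convexity, $\psi(t)>1$. Keep at most $K$ children of the root, all with $|V|\le K$. For large $K$, the corresponding transform satisfies $\tilde\psi(t)>1>\tilde\psi(p)$, and so $\tilde\psi'(t)>0$. With sums and products over the children kept, and for $x$ larger than some $x_0$,
\[
P(x)\ge\E\Big[1-\prod_v\big(1-P(xe^{V(v)})\big)\Big]\ge\tilde\psi(t)^{-1}\E\sum_vP(xe^{V(v)}).
\]
Thus $f(x):=x^tP(x)$ satisfies $f(x)\ge\E f(xe^{\zeta})$ for $x>x_0$, where $|\zeta|\le K$ and $\E\zeta=-\tilde\psi'(t)/\tilde\psi(t)<0$. Iterate this inequality until the argument falls to $x_0$ or below. We get $f(x)\ge\inf_{[x_0e^{-K},x_0]}f>0$, as claimed.

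Recall that $\M\ge\pi(\rho)\vee\sup_ue^{-V(u)}$, and that $\E\M^t<\infty$ for admissible $t$. All assertions of the lemma follow, except the last.

For the last one, fix $\eps>0$ and $s\in(0,1]$ with $1+s<\alpha$. For $t\in(1+s,\alpha)$,
\[
\E\sum_u\pi(u)^tR(u)^s\le\E[\pi(\rho)^t]\sum_{k,l\ge0}\psi(t-s)^k\psi(t)^l<\infty .
\]
So a vertex with $\pi(u)>2x$ and $R(u)>x^\eps$ exists with probability $O(x^{-t-\eps s})$. For $t$ close to $\alpha$, this is negligible compared with $\P(\M>2x)$. Hence, with probability at least $x^{-\alpha-o(1)}$, some $u$ has $\pi(u)>2x$ and $R(u)\le x^\eps$.

With quenched probability $R(u)^{-2}$, the excursion reaches $u$, returns to $\rho$ and reaches $u$ again; nothing is required if $u=\rho$. This forces $u\in\B$. Afterwards $\ell(u)$ exceeds $x$ with probability at least $(1-\frac1{2x})^x\ge\frac12$. So $\p_1(M>x)\ge x^{-\alpha-2\eps-o(1)}$.\qed

\subsection{Proof of Lemma \ref{linear}}

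Fix $t\in(1,\alpha)$. Under (S), Assumption \ref{A1} holds with $p=t$. Let $h=\lceil(\log x)^2\rceil$, let $s(u)$ be the number of visits to $u$, and put $F:=1\wedge(\Delta/x)^2$. Set $\Delta^{(v)}=F^{(v)}=0$ for $v\notin\B$. Let $\mathcal G$ be the $\sigma$-field generated by the types of the first generation, and write $s=s(\rho)$. We show that
\begin{equation}\label{one}
\e_j\Big[F-\sum_vF^{(v)}\,\Big|\,\mathcal G\Big]\le C\min\big(s^2x^{-2},\ sh^3x^{-t}\big)+Cs^te^{-ch}.
\end{equation}

\emph{First bound.} Let $\sigma_v:=L^{(v)}+M^{(v)}$ if $v\in\B$, and $\sigma_v:=\beta(v)$ otherwise. Let $v^*$ maximise $\sigma_v$. At all times, $(L_k,M_k)$ is within $s+\sum_{v\ne v^*}\sigma_v$ of the contribution of the subtree of $v^*$. Hence $\Delta\le\Delta^{(v^*)}+s+\sum_{v\ne v^*}\sigma_v$. Also $\Delta^{(v^*)}\le\sigma_{v^*}$. It follows that
\[
\Delta^2-(\Delta^{(v^*)})^2\le2s^2+2s\sum_v\sigma_v+4\sum_{v\ne v'}\sigma_v\sigma_{v'} .
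\]
Given $\mathcal G$, the $\sigma_v$ are independent, with means at most $C\beta(v)$. So the left side of \eqref{one} is at most $Cs^2x^{-2}$.

\emph{Second bound.} If real numbers $y_1,\dots,y_m$ with average $\bar y$ are put in uniformly random order, then
\begin{equation}\label{perm}
\e\max_k\Big|\sum_{i\le k}(y_i-\bar y)\Big|^t\le C\Big(\sum_iy_i^2\Big)^{t/2}\le C\sum_i|y_i|^t .
\end{equation}
Indeed, the $k$-th partial sum divided by $m-k$ is a martingale. Doob's $L^2$ inequality handles $k\le m/2$, and symmetry handles the other $k$.

Between its first and last visits to $\rho$, the walk makes $s-1$ loops from $\rho$. Their unordered collection determines $\B$ and $\L$. Given this collection, the order is uniform. Let $n_i$ be the number of steps of loop $i$ which end in generation at most $h$.

Suppose that $\B$ does not reach generation $h$. Then loop $i$ contributes at most $n_i$ to $L$, and at most $n_i$ to $\sum_{u\in\B}\ell(u)$. Apply \eqref{perm} to the contributions to $L$ and to each $\ell(u)$, $u\in\B$, and sum the results. This controls the distance between $\frac k{s-1}(L,M)$ and the path at the end of loop $k$. During loop $i$ the path moves by at most $2n_i$. Hence the conditional mean of $\Delta^t$ is at most $C(1+\sum_in_i^t)$.

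Given $\mathcal G$, a loop either has two steps or is distributed as an annealed excursion. So $\e_j[n_i^t\mid\mathcal G]\le\e_1(2\sum_{k<h}Z_k)^t\le Ch^3$, by \eqref{m1}. By \eqref{m1} again, $\B$ reaches generation $h$ with conditional probability at most $Cs^te^{-ch}$. This proves \eqref{one}.

\emph{Summation.} We have $F=\sum_{u\in\B}\big(F^{(u)}-\sum_{v:\pa v=u}F^{(v)}\big)$. Bound the minimum in \eqref{one} by the geometric mean with weights $t-1$ and $2-t$. By the branching property and \eqref{m1} with $\iota=1$,
\[
\e_1F\le Ch^3x^{-t-(t-1)(2-t)}\,\e_1\sum_{u\in\B}s(u)^t\le Ch^3x^{-t-(t-1)(2-t)}.
\]
Since $1<\alpha<2$, we have $t+(t-1)(2-t)>\alpha$ for $t$ close to $\alpha$. So $b(x)\e_1F\to0$, which proves the lemma.\qed

\end{document}
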